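\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Multiscale Trajectory Codes:\\ Order-Optimal Rewriting for Every Data Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized rewriting model of Jiang, Langberg, Schwartz, and Bruck, the stored data moves along the edges of a directed graph, while the levels of the flash cells may only rise. Their trajectory code for $n$ cells is optimal, up to a constant factor, for the worst graph of a given size and out-degree, provided that the size is at most $2^{n/16}$.

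We present a code that is order-optimal for each individual graph. For every data graph, every number $q$ of levels, and every $t$, it guarantees $t$ rewrites with at most an absolute constant times the minimum number of cells. Up to that constant, the minimum is given by a recursion on distances. For undirected and vertex-transitive graphs it is given by a closed formula in the sizes of balls.

We also obtain matching bounds on the number of rewrites for a fixed number of cells. In particular, floating codes of any constant rate below one can guarantee $\Theta(nq)$ rewrites, improving on $\Omega(nq/\log n)$.
\end{abstract}

\begin{IEEEkeywords}
flash memory, rewriting, write-once memory, trajectory codes, floating codes
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{aising} the level of a flash-memory cell is cheap. Lowering it requires erasing a whole block, which is slow and wears out the device. A rewriting code postpones the erasure by giving each data value many representations. How much this gains depends on how the data is allowed to change. We work in the model of Jiang, Langberg, Schwartz, and Bruck~\cite{JLSB}.

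\begin{definition}[Flash-Memory Model]
A \emph{state} of $n$ cells with $q\ge2$ levels is a vector $x\in\{0,\dots,q-1\}^n$. Its \emph{weight} is $w(x)=\sum_i x_i$. The memory may pass from $x$ to $y$ only if $y$ is \emph{above} $x$, that is, $y_i\ge x_i$ for all $i$.
\end{definition}

\begin{definition}[Generalized Rewriting Model]
A \emph{data graph} $\cD=(V,E)$ is a strongly connected directed graph without loops, on $L\ge2$ vertices. The vertices are the data values, and a \emph{rewrite} moves the data along one edge. We write $d(v,u)$ for the distance from $v$ to $u$, and $\diam\cD$ for the largest distance.
\end{definition}

\begin{definition}[Rewriting Code]
A code consists of a decoding function $F_d$ from states to $V$, an initial state $x_v$ with $F_d(x_v)=v$ for each $v\in V$, and a partial update function $F_u$. When defined, $F_u(x,v)$ is above $x$ and decodes to $v$. The code \emph{guarantees $t$ rewrites} if, starting from $x_{v_0}$, all updates along every walk $v_0,\dots,v_t$ are defined.
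\end{definition}

Let $t^*(\cD,n,q)$ be the largest number of rewrites that $n$ cells can guarantee. Let $N(\cD,q,t)$ be the smallest number of cells that can guarantee $t\ge1$ rewrites. Logarithms are binary unless a base is shown.

The main result of~\cite{JLSB} is that if $L\le 2^{n/16}$ and all out-degrees are at most $\Delta$, then the \emph{trajectory code} gives
\begin{equation}\label{eq:old}
t^*=\Omega\left(nq\cdot\min\left\{1,\frac{\log(n/\log L)}{\log\Delta}\right\}\right),
\end{equation}
and that some such graph admits no better code. This leaves open the case of larger $L$. It also leaves open what can be done for a \emph{given} graph, whose walks may merge far more often than its degree suggests.

Our main result, Theorem~\ref{thm:main}, has no hypothesis on the graph or the parameters. We define a quantity $\nu(\cD,q,t)$, computable in time polynomial in $L$ and $t$, and prove
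\[
\nu(\cD,q,t)\le N(\cD,q,t)\le C\,\nu(\cD,q,t)
\]
for an absolute constant $C$.

For a class of graphs that we call \emph{tame}, this becomes a closed formula (Theorem~\ref{thm:tame}). The class includes all undirected, vertex-transitive, and de Bruijn graphs. Let $B(s)$ be the largest size of a ball $\{u:d(v,u)\le s\}$. For tame graphs, in a range of $L$ wider than that of~\eqref{eq:old}, we show that $t^*$ has the order of
\begin{equation}\label{eq:U}
U=nq\cdot\min\left\{1,\ \min_{s\ge1}\frac{s\log\bigl(2+n/\log B(s)\bigr)}{\log B(s)}\right\}.
\end{equation}
For arbitrary graphs in the same range we determine $t^*$ up to a constant factor and an additive $\diam\cD+1$ (Theorem~\ref{thm:rewrites}).

Section~\ref{sec:related} surveys earlier work. Section~\ref{sec:code} constructs the code and proves its optimality. Section~\ref{sec:explicit} derives the explicit bounds, and Section~\ref{sec:end} concludes.

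\section{Overview of Related Results}\label{sec:related}

Write-once memory (WOM) codes, for which $\cD$ is complete, were introduced by Rivest and Shamir~\cite{RS} and extended to multilevel cells by Fiat and Shamir~\cite{FS}. Fu and Han Vinck~\cite{FV} found their capacity.

Floating codes~\cite{JBB}, also called flash codes, store $k$ variables of which one changes at a time. Their data graph is a generalized hypercube. For $k$ bits, $\Theta(nq)$ rewrites were known to be possible when $n=\Omega(k\log k)$; see~\cite{JB} and~\cite[Table~I]{JLSB}. For $n\ge k^2$, Mahdavifar et al.~\cite{MSVWY} and Yaakobi et al.~\cite{YMSVW} come within $O(\max\{q,\log k\}\,k\log k)$ of the trivial bound $n(q-1)$. When the rate $k/n$ is constant, the best guarantee known to us is $\Omega(nq/\log k)$, given in~\cite[Sec.~V]{MSVWY} and, for small rates, by~\eqref{eq:old}. Table~\ref{tab} compares these results with ours.

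\begin{table*}
\caption{Earlier and new guarantees. Optimality is up to constant factors.}\label{tab}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textsc{Data graph} & \textsc{Guarantee} & \textsc{Ref.}\\ \hline\hline
Complete graph & optimal number of rewrites & \cite{RS,JLSB}\\ \hline
Out-degree $\Delta$, $L\le2^{n/16}$ & bound \eqref{eq:old}, optimal for the worst graph & \cite{JLSB}\\ \hline
Hypercube, $n=\Omega(k\log k)$ & $\Theta(nq)$ rewrites & \cite{JB}\\ \hline
Hypercube, constant rate $k/n<1$ & $\Omega(nq/\log k)$ rewrites & \cite{MSVWY}\\ \hline
Hypercube, constant rate $k/n<1$ & $\Theta(nq)$ rewrites & Corollary~\ref{cor:float}\\ \hline
Every tame graph, $L\le\min\{c^n,q^{(1-\varepsilon)n}\}$ & optimal number of rewrites & Theorem~\ref{thm:rewrites}\\ \hline
Every graph, all $L$, $q$, $t$ & optimal number of cells & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\end{table*}

Several of our ingredients are borrowed. From~\cite{JLSB} we take the idea of storing differences from an anchor, the use of a clock, and the use of cell levels in successive layers. Our converse refines the state-counting arguments of~\cite{RS,JLSB}. Correcting a modular sum with two unused cells is due to~\cite{RS}. The hierarchy of time scales resembles the logarithmic method of Bentley and Saxe~\cite{BS}. Our trees spread tokens evenly as counting networks do~\cite{AHS}, and serve several messages at once in the spirit of superposition coding~\cite{Cover}. The new elements are a switch that carries data while remaining balanced, its use for all time scales simultaneously, and a potential that matches the construction to the converse.

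\section{Multiscale Trajectory Code}\label{sec:code}

\subsection{Code Outline}

The trajectory code records a walk at two time scales: single edges, and an occasional anchor. We record it at many scales, so that walks which merge cost less to remember. Scales longer than $n$ turn out to be cheap. There are about $\log\log n$ shorter scales, and giving each its own cells would lose that factor. We avoid the loss by making each increment of a cell carry information about many scales at once.

Put $\beta_n(r)=\binom{n+r}{r}\ge r+1$. This is the number of nonnegative integer $n$-vectors of weight at most $r$. It is also the number of nondecreasing words of length $r$ over $\{0,\dots,n\}$. The bound $\binom ab\le(ea/b)^b$ gives
\begin{equation}\label{eq:beta}
\log\beta_n(r)\le
\begin{cases}
r\,(\log(n/r)+3), & 1\le r\le n,\\
n\,(\log(r/n)+3), & r\ge n.
\end{cases}
\end{equation}

Our encoders will remember the walk so far. This is harmless.

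\begin{lemma}\label{lem:memory}
If $t$ rewrites can be guaranteed by an encoder that remembers the walk, then they can be guaranteed by an update function, with the same $F_d$.
\end{lemma}
\begin{IEEEproof}
Let the value of a state $x$ be the largest $\tau\le t$ such that some encoder with memory, started at $x$, serves all walks of length $\tau$ from $F_d(x)$. Let $F_u(x,v)$ be a state of largest value among those above $x$ that decode to $v$. From a state of positive value, each update is defined and lowers the value by at most one.
\end{IEEEproof}

We first solve a cleaner problem. A \emph{layered graph} of height $R$ has nodes in layers $0,\dots,R$ and a single root $z_0$ in layer $0$. Each edge goes from one layer to the next. For a positive integer $K$, the graph is \emph{$(n,K)$-bounded} if, for every $r$, at most $\beta_n(r)^K$ nodes are reachable from any given node in exactly $r$ steps. Fix an ordering of each such reachable set. The \emph{displacement} from $z$ to $z'$ is the index of $z'$ in the relevant set, counted from $0$.

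A \emph{tracker} follows a path $z_0,z_1,\dots$ online. It maintains nonnegative integer \emph{counters} that never decrease and that determine the current node. A counter that never exceeds $a(q-1)$ can be stored as the total level of $a$ cells.

\subsection{A Balanced Switch}

\begin{construction}\label{con:switch}
Let $S\ge1$, and let $m\ge2$ be even. An \emph{$(S,m)$-switch} has $4Sm$ outputs
\[
(\sigma,i,x)\in\Z_S\times\{1,2,3,4\}\times\Z_m .
\]
The outputs with the same $(\sigma,i)$ form a \emph{row}, and the four rows with the same $\sigma$ form a \emph{slot}. Tokens arrive one at a time, and each leaves through one output. The \emph{content} of a slot is the sum modulo $m$ of the labels $x$ of the outputs taken by all tokens that have left through it.

Tokens are taken in groups of four, numbered $0,1,2,\dots$. The $i$-th token of group $a$ goes to row $(a\bmod S,\,i)$. When the first token of a group arrives, the switch is given a symbol of $\Z_m$. It chooses the four outputs so that the content of the slot becomes this symbol.

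Only \emph{unmarked} outputs may be chosen. An output is marked when a token leaves through it. The marks of a row are cleared as soon as all its outputs are marked. Initially, rows $1,2$ of each slot have no marks, and rows $3,4$ have $m/2$ marks each.
\end{construction}

\begin{lemma}\label{lem:switch}
The required choice is always possible. Whatever the symbols, after $\theta$ tokens have passed, the number that have left through any one output is within $5/2$ of $\theta/(4Sm)$.
\end{lemma}
\begin{IEEEproof}
When a group begins, rows $1,2$ of its slot have the same number of marks, and so do rows $3,4$. These two numbers lie in $\{0,\dots,m-1\}$ and differ by $m/2$. Hence in one pair of rows, each row has fewer than $m/2$ marks. Choose any unmarked outputs in the other pair. It remains to find unmarked labels $x$ and $y$, one in each of the first two rows mentioned, with a prescribed sum. The marks exclude fewer than $m$ values of $x$, so such labels exist.

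The rows receive tokens in cyclic order, so each has received $\theta/(4S)$ tokens to within $1$. Between consecutive clearings of a row, each of its outputs gets exactly one token. Before the first clearing, and since the last, each gets at most one. So the counts in a row differ by at most $2$. Each count is therefore within $2+1/m$ of $\theta/(4Sm)$.
\end{IEEEproof}

\subsection{Analysis for Short Time Scales}

Let $n$ be a power of two. Consider a path $z_0,\dots,z_h$, with $h<n$, in an $(n,K)$-bounded graph. Define
\[
e_0=20+\log n,\quad e_{j+1}=\floor{e_j/2},\quad r_j=2^{20-e_j}n .
\]
Thus $r_0=1$ and $r_j\le2^{20}n$ for all $j$. Let $J$ be the first index with $r_J\ge n$. For $j<J$ we have $e_j\ge21$, and we put
\[
S_j=\frac{4r_{j+1}}{r_j},\qquad m_j=\frac{r_{j+2}}{16\,r_{j+1}} .
\]
Then $4S_jm_j=r_{j+2}/r_j$. Also, $m_j$ is a power of two with
\begin{equation}\label{eq:m}
\log m_j=\ceil{e_{j+1}/2}-4\ge\frac{e_j-17}{4}\ge1 .
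\end{equation}

For $b\ge1$, let \emph{block $b$ of scale $j$} be the displacement from $z_{(b-1)r_j}$ to $z_{br_j}$. By \eqref{eq:beta} and \eqref{eq:m}, it can be written with
\[
Kr_j(e_j-17)\le4Kr_j\log m_j
\]
bits, and hence as $4Kr_j$ symbols of $\Z_{m_j}$.

\begin{construction}\label{con:short}
For $\pi\in\{0,1\}$, build a forest whose tiers are numbered $\pi,\pi+2,\pi+4,\dots$, ending with the first number that is at least $J$. Tier $j$ has $r_j$ vertices. For $j<J$, each vertex of tier $j$ is an $(S_j,m_j)$-switch whose outputs lead to its children in tier $j+2$. The leaves are counters, initially zero.

Take $4K$ copies of each forest. In step $h\ge1$, once $z_h$ is known, feed four tokens into each copy, one after another. Throughout the process, tokens are dealt to the roots of a copy in cyclic order. Each token descends to a leaf and increments it.

There are $4Kr_j$ switches in tier $j$ over all copies. Assign to each of them one symbol position of the blocks of scale $j$. With its group $b+1$, a switch writes its symbol of block $b$. With groups $0$ and $1$ it writes zero.
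\end{construction}

\begin{lemma}\label{lem:short}
Construction~\ref{con:short} is well defined. It uses at most $2^{23}Kn$ counters, each of value at most $7$. Together with $h$, they determine $z_{\max\{0,h-3\}}$.
\end{lemma}
\begin{IEEEproof}
There are $8K$ forests, each with between $n$ and $2^{20}n$ leaves.

\emph{Balance.} Suppose that $\theta$ tokens have passed through a copy. We claim that each vertex of tier $j$ has received $\theta/r_j$ tokens to within $3$, whatever symbols were written. This holds for the roots. If it holds for a switch, then by Lemma~\ref{lem:switch} the error at each child is at most $5/2+3/(4S_jm_j)\le3$. In particular, every leaf has value at most $4h/n+3\le7$.

\emph{Timing.} A switch of tier $j$ begins group $a$ with its token number $4a+1$. By balance, this can happen in step $h$ only if $4a+1\le4h/r_j+3$, that is,
\[
h\ge(a-\tfrac12)r_j .
\]
So block $b$ is already known when group $b+1$ begins, and the construction is well defined. Also by balance, group $a$ is complete after step $h$ whenever $h\ge(a+2)r_j$. The next group to use the same slot is $a+S_j$. Consequently, after step $h$, block $b$ of scale $j$ is held in the slots numbered $(b+1)\bmod S_j$ whenever
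\begin{equation}\label{eq:window}
(b+3)r_j\le h\le(b+S_j)r_j .
\end{equation}
The decoder can read these slots, because the number of tokens through an output is the sum of the counters below it.

\emph{Decoding.} For $0\le j\le J$, put
\[
h_j=\max\{0,(\floor{h/r_j}-3)r_j\}.
\]
Then $h_J=0$ and $h_0=\max\{0,h-3\}$. For $j<J$, both $h_{j+1}$ and $h_j$ are multiples of $r_j$. Moreover $h_{j+1}\le h_j$, because $r_{j+1}\ge2r_j$. If $h_{j+1}<br_j\le h_j$, then
\[
h-S_jr_j=h-4r_{j+1}<h_{j+1}<br_j\le h-3r_j,
\]
so \eqref{eq:window} holds. These blocks lead from $z_{h_{j+1}}$ to $z_{h_j}$. Applying them for $j=J-1,\dots,0$ leads from $z_0$ to $z_{h_0}$.
\end{IEEEproof}

\subsection{Analysis for Long Time Scales}

We now record the nodes $z_{np}$ for $p=0,1,2,\dots$.

\begin{construction}\label{con:long}
For $j\ge0$, put
\[
s_j=16^{2^j-1},\qquad p_j=s_j\floor{p/s_j},\qquad w_j=2^{2^{j+1}-1}.
\]
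Let $\delta_j(p)$ be the displacement from $z_{np_{j+1}}$ to $z_{np_j}$. It is zero when $s_j>p$. By \eqref{eq:beta}, it can be written with $Kn(\log s_{j+1}+3)\le8Kn\,2^j$ bits. Cut it into $8Kn$ pieces of $2^j$ bits.

For $1\le i\le8Kn$, let $o_i(p)$ be the integer whose binary digits in positions $2^j-1,\dots,2^{j+1}-2$ form the $i$-th piece of $\delta_j(p)$, for every $j$. For $p\ge1$, let $j(p)$ be the largest $j$ with $s_j\mid p$. Counter $i$ holds
\[
o_i(p)+W(p),\qquad W(p)=\sum_{p'=1}^{p}w_{j(p')} .
\]
\end{construction}

\begin{lemma}\label{lem:long}
The $8Kn$ counters of Construction~\ref{con:long} are nondecreasing in $p$ and are at most $6p$. Together with $p$, they determine $z_{np}$.
\end{lemma}
\begin{IEEEproof}
From $p$ we get $W(p)$, hence every $\delta_j(p)$, and hence $z_{np_0}=z_{np}$.

In passing from $p-1$ to $p$, the displacements $\delta_j$ with $j>j(p)$ do not change. So $|o_i(p)-o_i(p-1)|<w_{j(p)}$, and each counter rises by an amount between $0$ and $2w_{j(p)}$. Its value is at most
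\[
2W(p)\le2p\sum_{j\ge0}\frac{w_j}{s_j}=2p\sum_{j\ge0}2^{3-2^{j+1}}\le6p .
\]
\end{IEEEproof}

\begin{theorem}\label{thm:track}
Every $(n,K)$-bounded layered graph of height at most $n(q-1)$ has a tracker that fits in $600\cdot2^{20}Kn$ cells of $q$ levels.
\end{theorem}
\begin{IEEEproof}
Round $n$ up to a power of two. This at most doubles it and preserves the hypotheses. Replace each nonroot node by a path of four copies of itself. The new graph is still $(n,K)$-bounded, and its height is at most $4n(q-1)$. At the end of an original step, the last four nodes visited are copies of the current node. So it suffices to decode in the new graph with a lag of at most three steps.

Write the current height as $np+h$ with $0\le h<n$. A clock of $4n$ cells stores this number. Construction~\ref{con:long} stores $z_{np}$. Construction~\ref{con:short}, restarted at the root $z_{np}$ and with $7p$ added to all its counters, stores the progress since then. No counter decreases at a restart, since the values before it were at most $7(p-1)+7$.

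Lemmas~\ref{lem:short} and~\ref{lem:long} give decoding with the required lag. As $p\le4(q-1)$, all their counters are at most $35(q-1)$. For the rounded $n$, the number of cells is at most $35(2^{23}+8)Kn+4n\le300\cdot2^{20}Kn$.
\end{IEEEproof}

\subsection{Analysis for an Arbitrary Data Graph}

Different parts of a data graph may need different amounts of memory. We account for this with a function $\Phi(v,\tau)$, to be read as the weight reserved for $\tau$ more rewrites from $v$.

\begin{definition}[Potential]
An \emph{$n$-potential} of horizon $t$ is a function $\Phi:V\times\{0,\dots,t\}\to\Z_{\ge0}$ with two properties.
\begin{itemize}
\item[(P1)] $\Phi(v,\tau)\ge\Phi(u,\tau-1)+1$ whenever $(v,u)\in E$ and $\tau\ge1$.
\item[(P2)] For all $v$, $\tau$, and integers $r\ge0$, at most $\beta_n(r)$ vertices $u$ are reached from $v$ by a walk of some length $s$, $0\le s\le\tau$, with $\Phi(u,\tau-s)\ge\Phi(v,\tau)-r$.
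\end{itemize}
\end{definition}

\begin{construction}\label{con:lift}
Fix an $n$-potential $\Phi$ and an initial value $v_0$. The \emph{successors} of a position $z=(v,\tau)$, $\tau\ge1$, are the positions $(u,\tau-1)$ with $(v,u)\in E$. By (P1) and (P2), each successor $z'$ has $r=\Phi(z)-\Phi(z')\ge1$, and at most $\beta_n(r)$ successors have a given $r$. Give these successors distinct \emph{names}, which are nondecreasing words of length $r$ over $\{0,\dots,n\}$.

The layered graph $\Gamma(v_0)$ has nodes $(z,\omega)$. Here $z$ is a position reachable from $(v_0,t)$, and the word $\omega$ is empty or is a proper prefix of the name of a successor of $z$. This node lies in layer $\Phi(v_0,t)-\Phi(z)+|\omega|$. For each letter $a$, there is an edge from $(z,\omega)$ to $(z,\omega a)$ if the latter is a node. There is also an edge to $(z',\emptyset)$ if $\omega a$ is the name of the successor $z'$.

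The code stores $v_0$ permanently in $\ceil{\log_qL}$ cells. The remaining cells run a tracker for $\Gamma(v_0)$. A rewrite is performed by spelling the name of the new position. The decoder reads $v_0$, recovers the current node, and outputs its vertex.
\end{construction}

\begin{theorem}\label{thm:achieve}
Let $C_0=3000\cdot2^{20}$. If some $n$-potential satisfies $\Phi(v,t)\le n(q-1)$ for all $v$, then
\[
N(\cD,q,t)\le C_0n+\ceil{\log_qL}.
\]
\end{theorem}
\begin{IEEEproof}
The height of $\Gamma(v_0)$ is at most $n(q-1)$. By Theorem~\ref{thm:track} and Lemma~\ref{lem:memory}, it suffices to show that $\Gamma(v_0)$ is $(n,5)$-bounded.

Put $A=\beta_n(r)$, and consider paths of $r$ steps from $(z,\omega)$. Those that complete no name have at most $A$ endpoints.

For the other paths, there are at most $rA$ ways to finish the first name, and this determines a successor $z'$. Let the endpoint be $(z'',\omega'')$. Then $z''$ is reachable from $z'$, and $\Phi(z')-\Phi(z'')\le r$. There are at most $A$ choices for the vertex of $z''$ by (P2), and at most $r+1$ choices for its second coordinate by (P1). The length of $\omega''$ is then determined and is at most $r$, which leaves at most $A$ choices for $\omega''$.

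Since $A\ge r+1$, the total is at most $A+r(r+1)A^3\le A^5$.
\end{IEEEproof}

\subsection{Optimality of the Code Construction}

Let $\rho_n(i)=\min\{r:\beta_n(r)>i\}$. Define $\Phi_n$ by $\Phi_n(v,0)=0$ and the following recursion. For $\tau\ge1$, list the numbers
\[
\Phi_n(u,\tau-d(v,u)),\qquad 1\le d(v,u)\le\tau,
\]
one for each such vertex $u$, in the order $a_1\ge a_2\ge\cdots$. Then set
\begin{equation}\label{eq:rec}
\Phi_n(v,\tau)=\max_i\,\bigl(a_i+\rho_n(i)\bigr).
\end{equation}

\begin{lemma}\label{lem:least}
For every horizon, $\Phi_n$ is the least $n$-potential. Moreover, with $\mu(\tau)=\min_u\Phi_n(u,\tau)$,
\begin{equation}\label{eq:super}
\Phi_n(v,\tau+\tau')\ge\Phi_n(v,\tau)+\mu(\tau').
\end{equation}
\end{lemma}
\begin{IEEEproof}
We prove \eqref{eq:super} by induction on $\tau$. It is clear for $\tau=0$. For $\tau\ge1$, every vertex listed for $(v,\tau)$ is also listed for $(v,\tau+\tau')$, with a value larger by at least $\mu(\tau')$. So each $a_i$ grows by at least that much, which gives \eqref{eq:super}. In particular, $\Phi_n$ is nondecreasing in $\tau$.

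Property (P1) holds because $\rho_n(i)\ge1$ for $i\ge1$. For (P2), suppose that $i\ge1$ vertices other than $v$ are counted. Monotonicity gives $a_i\ge\Phi_n(v,\tau)-r$. By \eqref{eq:rec}, $\rho_n(i)\le r$, that is, $i+1\le\beta_n(r)$.

Finally, let $\Phi$ be any $n$-potential, and assume inductively that $\Phi\ge\Phi_n$ for second arguments below $\tau$. The vertices giving $a_1,\dots,a_i$ all satisfy $\Phi(u,\tau-d(v,u))\ge a_i$. So $r=\Phi(v,\tau)-a_i$ is nonnegative by (P1). Applying (P2) to these vertices and $v$ gives $r\ge\rho_n(i)$. Hence $\Phi(v,\tau)\ge\Phi_n(v,\tau)$.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
If a code with $n$ cells guarantees $t$ rewrites, then $L\le q^n$ and $\Phi_n(v,t)\le n(q-1)$ for all $v$.
\end{theorem}
\begin{IEEEproof}
The initial states are distinct, so $L\le q^n$. Suppose that the code, started at a state $x$ with $F_d(x)=v$, serves all walks of length $\tau$. We show by induction on $\tau$ that
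\[
w(x)+\Phi_n(v,\tau)\le n(q-1).
\]
The case $\tau=0$ is clear. For $\tau\ge1$, fix $i$. Following shortest paths from $v$ to the vertices giving $a_1,\dots,a_i$ takes the memory from $x$ to states $y_1,\dots,y_i$. Together with $x$, these are $i+1$ distinct states above $x$. So some $y_l$ has $w(y_l)\ge w(x)+\rho_n(i)$. By induction, $w(y_l)+a_l\le n(q-1)$. Since $a_l\ge a_i$, we get $w(x)+a_i+\rho_n(i)\le n(q-1)$, as required.
\end{IEEEproof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\nu(\cD,q,t)$ be the least $n$ such that $L\le q^n$ and $\max_v\Phi_n(v,t)\le n(q-1)$. For every data graph $\cD$, every $q\ge2$, and every $t\ge1$,
\[
\nu(\cD,q,t)\le N(\cD,q,t)\le(C_0+1)\,\nu(\cD,q,t).
\]
\end{theorem}
\begin{IEEEproof}
The left inequality is Theorem~\ref{thm:converse}. The right one follows from Lemma~\ref{lem:least} and Theorem~\ref{thm:achieve}, since $\ceil{\log_qL}\le\nu$.
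\end{IEEEproof}

Writing each value in fresh cells shows that $\nu\le N=O(t\log L)$. So \eqref{eq:rec} computes $\nu$ in time polynomial in $L$ and $t$.

\section{Explicit Bounds}\label{sec:explicit}

\subsection{The Number of Cells}

Define $g(0)=0$ and
\[
g(x)=\log(1+x)+x\log(1+1/x),\qquad x>0 .
\]
This function is increasing, concave, and unbounded. The entropy bound on binomial coefficients, and the bound $\binom{n+r}{b}\ge(\frac{n+r}{b})^b$ for $b=n$ and $b=r$, give
\begin{equation}\label{eq:g}
\tfrac n2\,g(r/n)\le\log\beta_n(r)\le n\,g(r/n).
\end{equation}

Let $B(s)$ and $B^-(s)$ be the largest and smallest sizes of a ball of radius $s$. Call $\cD$ \emph{tame} if it is undirected (the reverse of every edge is an edge), or if $B(s)\le B^-(s)^2$ for all $s$. Put
\[
G=\max_{1\le s\le t}\frac{\log B(s)}{g(s(q-1)/t)} .
\]

\begin{theorem}\label{thm:tame}
For every tame graph, every $q\ge2$, and every $t\ge1$,
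\[
N(\cD,q,t)=\Theta\left(\ceil{\log_qL}+\frac{t}{q-1}+G\right),
\]
with absolute constants. The upper bound holds for every data graph.
\end{theorem}
\begin{IEEEproof}
Let $n\ge\max\{t/(q-1),4G\}$, and put $\lambda=\floor{n(q-1)/t}$. Then $\lambda\ge1$ and $\lambda\ge n(q-1)/(2t)$. By \eqref{eq:g} and concavity, for $1\le s\le t$,
\[
\log\beta_n(\lambda s)\ge\tfrac n4\,g(s(q-1)/t)\ge\log B(s).
\]
So $\Phi(v,\tau)=\lambda\tau$ is an $n$-potential of horizon $t$, and Theorem~\ref{thm:achieve} gives the upper bound.

Conversely, suppose that $n$ cells guarantee $t$ rewrites. Then $n\ge\ceil{\log_qL}$ and $n\ge t/(q-1)$. Fix $s\le t$. If the current vertex has $B'$ vertices within distance $s$, then moving to one of them raises the weight by some $r$ with $\beta_n(r)\ge B'$.

In an undirected graph, start at the center of a largest ball, make such a move, return to the center, and repeat. This can be done $\floor{(t+s)/(2s)}\ge t/(3s)$ times with $B'=B(s)$. One of these moves has $r\le3sn(q-1)/t$, so
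\[
\log B(s)\le n\,g(3s(q-1)/t)\le3n\,g(s(q-1)/t).
\]
In the other case, make $\floor{t/s}\ge t/(2s)$ consecutive moves with $B'=B^-(s)$. This gives $\log B^-(s)\le2n\,g(s(q-1)/t)$. In both cases
\begin{equation}\label{eq:4G}
G\le4n .
\end{equation}
\end{IEEEproof}

We can now treat the worst graph of given out-degree with no restriction on $L$.

\begin{corollary}
Let $2\le\Delta<L$ and $\sigma=\min\{t,\log L/\log\Delta\}$. The maximum of $N(\cD,q,t)$ over graphs with $L$ vertices and out-degrees at most $\Delta$ is
\[
\Theta\left(\ceil{\log_qL}+\frac t{q-1}+\frac{\sigma\log\Delta}{g(\sigma(q-1)/t)}\right).
\]
\end{corollary}
\begin{IEEEproof}
Every such graph has $B(s)\le\min\{L,\Delta^{2s}\}$. The generalized de Bruijn graph~\cite{II} has edges $u\to\Delta u+a\bmod L$ for $0\le a<\Delta$, with loops removed. It has $B^-(s)\ge\min\{L,\Delta^s\}$, so it is tame.

By concavity of $g$, the function
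\[
\frac{\min\{\log L,\,s\log\Delta\}}{g(s(q-1)/t)}
\]
attains its maximum over real $s\in[1,t]$ at $\sigma$. Its value at $\floor\sigma$ is at least half of that maximum. Now apply Theorem~\ref{thm:tame}.
\end{IEEEproof}

\subsection{The Number of Rewrites}

We return to the measure used in~\cite{JLSB}. Let $T$ be the largest $t$ with $\max_v\Phi_n(v,t)\le n(q-1)$, and let $U$ be as in~\eqref{eq:U}.

\begin{theorem}\label{thm:rewrites}
Fix $c>1$ and $0<\varepsilon<1$. There are $\gamma>0$ and $n_0$ such that the following hold whenever $n\ge n_0$ and $L\le\min\{c^n,q^{(1-\varepsilon)n}\}$.
\begin{enumerate}
\item For every graph, $\gamma T-\diam\cD-1\le t^*\le T$.
\item For every graph, $t^*\ge\floor{\gamma U}$. For every tame graph, $t^*\le U/\gamma$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $\eta=\varepsilon/(2C_0)$ and $n'=\ceil{\eta n}$. For large $n$ we have $C_0n'+\ceil{\log_qL}\le n$. By Theorem~\ref{thm:achieve}, an $n'$-potential of horizon $t$ that is bounded by $n'(q-1)$ therefore proves $t^*\ge t$.

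Since $g(x)\sim x\log(1/x)$ as $x\to0$, on every bounded interval $0<y\le Y$ we have
\begin{equation}\label{eq:inv}
g^{-1}(y)=\Theta\bigl(y/\log(2+1/y)\bigr).
\end{equation}
In particular, multiplying $y\le\log c$ by a constant changes $g^{-1}(y)$ by a bounded factor.

\emph{Part 1.} The upper bound is Theorem~\ref{thm:converse}. Choose a positive integer $M$ with $g^{-1}(2y/\eta)\le Mg^{-1}(y)$ for all $0<y\le\log c$.

We claim that $M\Phi_n$ is an $n'$-potential. Property (P1) is clear. To check (P2) at radius $r'$, put $r=\floor{r'/M}$ and $y=\min\{\log c,g(r/n)\}$. The number of vertices counted is at most $\min\{L,\beta_n(r)\}\le2^{ny}$. By \eqref{eq:g} and the choice of $M$,
\[
\log\beta_{n'}(r')\ge\frac{n'}2\,g\Bigl(\frac{Mr}{n'}\Bigr)\ge\frac{\eta n}2\,g\bigl(Mg^{-1}(y)\bigr)\ge ny .
\]
This proves the claim.

Put $\kappa=\ceil{M/\eta}$, $\delta=\diam\cD$, and $\tau=\floor{T/\kappa}-\delta$. We may assume that $\tau\ge1$. By (P1) and monotonicity, $\Phi_n(v,\tau)\le\mu(\tau+\delta)$ for every $v$. By \eqref{eq:super},
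\[
\kappa\,\mu(\tau+\delta)\le\mu(T)\le n(q-1).
\]
Hence $M\Phi_n(v,\tau)\le n'(q-1)$ for all $v$, and so $t^*\ge\tau$.

\emph{Part 2.} Put $y_s=(\log B(s))/n\le\log c$. By \eqref{eq:inv},
\begin{equation}\label{eq:U2}
U=\Theta\Bigl((q-1)\min\Bigl\{n,\ \min_{s\ge1}\frac s{g^{-1}(y_s)}\Bigr\}\Bigr).
\end{equation}
Let $t=\floor{\gamma U}\ge1$, with $\gamma$ small. Then $t/(q-1)\le\eta n$, and $s(q-1)/t\ge g^{-1}(4y_s/\eta)$ for all $s$. The latter says that $4G\le\eta n$. So the linear potential in the proof of Theorem~\ref{thm:tame} is available with $n'$ in place of $n$, and $t^*\ge t$.

Now let $\cD$ be tame and $t=t^*\ge1$. We have $t\le n(q-1)$. For $s\le t$, inequality \eqref{eq:4G} gives
\[
s(q-1)/t\ge g^{-1}(y_s/4)=\Omega(g^{-1}(y_s)).
\]
For $s>t$ we have $s(q-1)/t\ge1=\Omega(g^{-1}(y_s))$. By \eqref{eq:U2}, $t=O(U)$.
\end{IEEEproof}

Substituting $\log B(s)\le\min\{\log L,2s\log\Delta\}$ in Part~2 recovers~\eqref{eq:old}, up to rounding. For the hypercube, the full sequence of ball sizes gives more.

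\begin{corollary}\label{cor:float}
Fix $R<1$. Floating codes for $k$ variables over an alphabet of size $\ell$, with $k(\ell-1)\le Rn$, have $t^*=\Theta(nq)$ for all $q\ge2$ and all large $n$.
\end{corollary}
\begin{IEEEproof}
We have $L=\ell^k\le2^{Rn}$, so Theorem~\ref{thm:rewrites} applies. A vertex within distance $s$ is specified by at most $s$ of the $k(\ell-1)\le n$ possible changes, so $B(s)\le\beta_n(s)$. Thus $g^{-1}(y_s)\le s/n$, and \eqref{eq:U2} gives $U=\Theta(nq)$.
\end{IEEEproof}

The initial state of any one chosen vertex can be taken to be all zeros. So Corollary~\ref{cor:float} also holds under the convention of~\cite{MSVWY,YMSVW}, where the memory starts empty.

\subsection{Necessity of the Hypotheses}

In view of Theorem~\ref{thm:main}, one might hope that $t^*=\Theta(T)$ always holds. This is false. The first example shows that the diameter term in Theorem~\ref{thm:rewrites} cannot be dropped, even when $L\le2^{n/16}$.

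\begin{example}
Let $q=2$, and let $n$ be a large multiple of $20$. Arrange $150$ classes of $2^{n/20}$ vertices, followed by $n$ singleton classes, in a cycle. Include all edges from each class to the next.

From the last singleton there are $2^{7.5n}$ walks of length $150$, and they require distinct sequences of states. Each cell has at most $151$ possible histories, and $151<2^{7.5}$. Hence $t^*<150$.

On the other hand, $g(0.0057)>1/20$. By Stirling's formula, $r_0=\ceil{0.0057n}$ therefore satisfies $\beta_n(r_0)\ge L$. Let $\Phi(v,\tau)$ be $\tau$ plus $r_0$ times the number of steps into large classes on a walk of length $\tau$ from $v$. Property (P1) is clear, and (P2) is trivial for $r\ge r_0$. For $r<r_0$, only forced steps are counted, giving at most $r+1$ vertices. Finally,
\[
\Phi(v,n/10)\le n/10+150r_0\le n .
\]
So $T\ge n/10$ by Lemma~\ref{lem:least}.
\end{example}

By Theorem~\ref{thm:achieve}, multiplying the number of cells by a constant raises $t^*$ for this graph from $O(1)$ to $\Omega(n)$. This is why the unconditional theorem is stated in terms of cells. The second example shows that the condition $L\le c^n$ cannot be dropped, even for undirected graphs.

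\begin{example}
Fix any $n$, let $m$ be a large multiple of $4$, and put $q=m^2$. Join two distinct vertices of $\Z_m^n$ if they differ by at most $1$ in every coordinate. Then $L=q^{n/2}$ and $\diam\cD=m/2$. Since $B(s)\le(2s+1)^n\le\beta_n(2ns)$, the function $2n\tau$ is an $n$-potential. So $T\ge\floor{(q-1)/2}$.

In $m$ rewrites one can reach any vertex $u$ and then leave and return to it $m/4$ times. So at least $m^{n+1}/4$ distinct states are reachable within $m$ rewrites. As $\beta_n(r)\le(r+1)^n$, one of them raises the weight by at least $m^{1+1/n}/4-1$. Repeating this gives $t^*=O(nq/m^{1/n})$, which is $o(T)$ as $m\to\infty$.
\end{example}

\section{Concluding Remarks}\label{sec:end}

We determined, up to an absolute constant factor, the number of flash cells needed to support a given number of rewrites on any data graph. As consequences, we obtained the order of the optimal number of rewrites for tame graphs with $L\le\min\{c^n,q^{(1-\varepsilon)n}\}$, and in particular for floating codes of constant rate.

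Several questions remain. Our constant is below $2^{32}$, but it is far too large for practice, and we have not tried to optimize it. The code relies on tables of displacements, and we claim no efficient implementation when $L$ is exponential in $n$. When $L^{1/n}$ is unbounded, we know the optimal number of cells but not, in general, the order of $t^*$ for fixed $n$. Finally, our bounds are multiplicative, so they do not decide whether floating codes can achieve $n(q-1)-O(qk)$ rewrites, the gap left open in~\cite{YMSVW}.

\end{document}
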